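\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title[Equivariant cohomology in complexity one]
{Combinatorial data, equivariant cohomology and rigidity
for complexity-one spaces of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a labeled graph to each compact, connected Hamiltonian
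$T$-manifold of complexity one, and prove that it carries the same
information as the integral equivariant cohomology algebra. This extends
a theorem of Holm and Kessler from dimension four to all dimensions.

We give two applications. For projective varieties that fiber over a curve,
in particular for all those with $b_1\neq0$, every isomorphism of the
algebras is induced by an equivariant homeomorphism. For symplectic
manifolds rigidity fails from dimension six on: a single algebra can be
shared by infinitely many homotopy types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Masuda showed that a toric manifold, together with its torus action, can be
recovered from its equivariant cohomology algebra \cite{Ma},
\cite[Remark~2.5]{HKM}. The next case to consider is that of a torus one
dimension smaller. Let $T$ be a compact torus of dimension $k\geq1$. A
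\textbf{complexity-one space} is a compact, connected symplectic manifold of
dimension $2k+2$ with an effective Hamiltonian $T$-action. Unless stated
otherwise, cohomology has integer coefficients, and an \textbf{algebra
isomorphism} is an isomorphism of graded algebras over $H_T^*(\mathrm{pt})$.

For $k=1$, Holm and Kessler proved that the even part of the equivariant
cohomology, together with the odd ranks, is equivalent to a combinatorial
invariant, the dull graph \cite[Theorem~1.1]{HK}. Holm, Kessler and Tolman
then proved, again for $k=1$, that every algebra isomorphism is induced by an
equivariant diffeomorphism \cite{HKT}. Both proofs rest on the
classification of Hamiltonian circle actions on four-manifolds.

We define a \textbf{dull graph} for every $k$. Its vertices are the fixed
components, each labeled by its equivariant self-intersection. Two vertices
are joined if they lie in one component of the fixed set of $\ker\alpha$ for
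some non-zero weight $\alpha$, and the edge is labeled by the largest such
weight, up to sign. See Definition~\ref{def:dull}. Our main result removes
the restriction on the dimension from the theorem of Holm and Kessler. It
makes no assumption on the fixed set or on the stabilizers.

\begin{Theorem}\label{thm:main}
For complexity-one spaces $M$ and $M'$ of any dimension, the following
conditions are equivalent.
\begin{enumerate}
\item $M$ and $M'$ have isomorphic dull graphs.
\item There is an algebra isomorphism $H_T^*(M)\to H_T^*(M')$.
\item There is an algebra isomorphism $H_T^{2*}(M)\to H_T^{2*}(M')$, and
$b_1(M)=b_1(M')$.
\end{enumerate}
When they hold, the isomorphisms in $(3)$ correspond bijectively to those in
$(1)$, and each of them extends to an isomorphism as in $(2)$.
\end{Theorem}

A weak isomorphism in the sense of \cite{HK} becomes an algebra isomorphism
once the action on $M'$ is reparametrized, so the theorem describes weak
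isomorphisms too. The main step in the proof is Theorem~\ref{thm:image},
which computes $H_T^*(M)$ from the graph.

We next ask whether the algebra determines the manifold. For a large class
of projective varieties it does.

\begin{Theorem}\label{thm:rigid}
Let $M$ and $M'$ be smooth complex projective varieties of dimension $k+1$
with effective algebraic actions of $T_\C$. Suppose that each admits a
non-constant invariant morphism to a curve; this is automatic if
$b_1\neq0$. Then every algebra isomorphism $H_T^*(M)\to H_T^*(M')$ is induced
by a $T$-equivariant homeomorphism. If the isomorphism preserves the first
equivariant Chern class, it is induced by a $T$-equivariant diffeomorphism.
\end{Theorem}

Theorem~\ref{thm:rigid} is new for $k\geq2$; for $k=1$ it is contained in
\cite{HKT}. We do not decide whether the homeomorphism can always be taken
smooth, nor whether the morphism to a curve is needed. Projectivity is
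needed, and without it rigidity fails even up to non-equivariant homotopy.

\begin{Theorem}\label{thm:nonrigid}
For all $k\geq2$ and $g\geq1$ there are complexity-one spaces
$M_1,M_2,\dots$ of dimension $2k+2$, with $b_1=2g$, no two of which are
homotopy equivalent, and whose equivariant cohomology algebras are all
isomorphic. The isomorphisms preserve the equivariant Chern classes and the
class of the equivariant symplectic form.
\end{Theorem}

Several earlier results are close to ours. Franz and Yamanaka proved the
analogue of Theorem~\ref{thm:main} for GKM graphs \cite{FY}, and Goertsches
and Zoller recover orbit type data from rational equivariant cohomology
\cite{GZ}. Over $\Q$, the equivariant cohomology of a complexity-one space
is described in \cite{HK1}; see also \cite{GH}. Our integral description
uses the Morse-theoretic induction of Tolman and Weitsman \cite{TW}. In
dimension six, there are rigidity theorems under additional hypotheses for
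GKM manifolds \cite{GKZ2} and for semi-free circle actions \cite{KW}. In
dimension eight, Goertsches, Konstantis and Zoller found a pair of
Hamiltonian GKM $T^3$-manifolds that have the same graph and different
homotopy types \cite{GKZ1}. Theorem~\ref{thm:nonrigid} gives infinite
families and reaches dimension six, which by \cite{HKT} is the lowest
possible. The manifolds in it were constructed by Karshon and Tolman
\cite{KT}, who distinguished them up to equivariant symplectomorphism. What
we add is the comparison of their cohomology and of their homotopy types.

\section{Hamiltonian torus actions of complexity one}\label{sec:background}

Let $M$ be a complexity-one space with moment map $\Phi$. We identify the
weight lattice $\Lambda$ with $H^2(BT)$, and write $R=H^*(BT)$ and $K$ for
the field of fractions of $R$. The ring $R$ has unique factorization, and
primitive weights are prime elements.

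\begin{noTitle}\label{weights}\textbf{Weights and Euler classes.}
Since the action is effective, the $k+1$ weights at a fixed point generate
$\Lambda$. This has three consequences.
\begin{itemize}
\item[(W1)] Up to scale, the weights satisfy exactly one linear relation.
\item[(W2)] A prime number divides at most one of them.
\item[(W3)] A fixed component is either a point, or a surface whose $k$
normal weights form a basis of $\Lambda$.
\end{itemize}
For a fixed component $F$, let $P_F$ be the product of its non-zero weights
and $e_F$ the equivariant Euler class of its normal bundle. If $F$ is a
point, then $e_F=P_F$. If $F$ is a surface, let $\theta_F$ be the positive
generator of $H^2(F)$, and let $n_i$ be the degree of the normal line bundle
of weight $\alpha_i$. Then
\[
e_F=\prod_i(\alpha_i+n_i\theta_F)=P_F+Q_F\theta_F,
\qquad Q_F=P_F\sum_i\frac{n_i}{\alpha_i}.
\]
We write an element of $H_T^*(F)$ as $f_F=a_F+b_F+c_F\theta_F$, where
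$a_F,c_F\in R$ and $b_F\in H^1(F)\otimes R$. For a point only $a_F$ is
present. Thus
\begin{equation}\label{eq:int}
\int_F\frac{f_F}{e_F}=\frac{a_F}{P_F}\ \text{ for a point},\qquad
\int_F\frac{f_F}{e_F}=\frac{c_F}{P_F}-\frac{a_FQ_F}{P_F^2}\ \text{ for a surface}.
\end{equation}
For $f\in H_T^*(M)$, the localization formula \cite{AB,BV} says that these
terms add up to $\int_Mf\in R$. For a component $Y$ of the fixed set of a
subgroup, we write $\tau_Y$ for its equivariant Poincar\'e dual. It vanishes
on the fixed components outside $Y$. For $F\subset Y$, the term
$a_F(\tau_Y)$ is the product of the weights at $F$ normal to $Y$.
\end{noTitle}

\begin{noTitle}\label{morse}\textbf{Morse theory.}
Let $\varphi=\langle\Phi,\xi\rangle$ with $\xi$ generic. Call a weight
negative if it is negative on $\xi$, and let $e_F^-$ be the Euler class of
the negative normal bundle of $F$. Each $H_T^*(F)$ is a free $R$-module and
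$e_F^-$ is not a zero divisor in it. So the argument of \cite{Ki,TW} applies
over $\Z$, and gives the following.
\begin{itemize}
\item[(M1)] $H_T^*(M)$ is a free $R$-module, it injects into $H_T^*(M^T)$,
and $H^*(M)=H_T^*(M)\otimes_R\Z$.
\item[(M2)] For each $F$ and $u\in H_T^*(F)$, some class restricts to
$ue_F^-$ on $F$ and to zero on every other component $F'$ with
$\varphi(F')\leq\varphi(F)$.
\item[(M3)] Exactly one component $F$ has no negative weights, and
$H^1(M)\to H^1(F)$ is an isomorphism.
\end{itemize}
The same holds for each component of the fixed set of a subgroup. By (W3),
every fixed surface $F$ is the minimum of some $\varphi$. Hence
$H_T^*(M)\to H_T^*(F)$ is onto, and $F$ has genus $g:=b_1(M)/2$. We identify
$H^1(F)$ with $H^1(M)=H^1_T(M)$.
\end{noTitle}

\begin{noTitle}\label{strata}\textbf{Strata.}
For a primitive $\lambda\in\Lambda$, a \textbf{$\lambda$-stratum} is a
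component of $M^{\ker\lambda}$ that is not fixed by $T$. By (W1) it is a
two-sphere joining two isolated fixed points, or a four-manifold. It is a
four-manifold exactly when it contains a fixed surface or a point $p$ with
$\lambda^2\mid P_p$. Its moment image is a segment parallel to $\lambda$,
with one fixed component over each end. Any other fixed component in it is a
point that has both a positive and a negative multiple of $\lambda$ among
its weights. If $g>0$, then by (M3) a stratum that contains one fixed surface
contains two.

Suppose that two surfaces $F,F'$ lie in one $\lambda$-stratum. Their weights
along the stratum are opposite, and their other weights agree modulo
$\lambda$. Therefore
\begin{equation}\label{eq:adjacent}
P_F/\lambda\equiv-P_{F'}/\lambda\not\equiv0\pmod\lambda .
\end{equation}
\end{noTitle}

\section{Dull graphs in arbitrary dimension}\label{sec:dull}

For distinct fixed components $F$ and $F'$, let $A(F,F')$ be the set of
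non-zero $\alpha\in\Lambda$ such that $F$ and $F'$ lie in one component of
$M^{\ker\alpha}$.

\begin{Lemma}\label{lem:label}
\begin{enumerate}
\item If $A(F,F')$ is not empty, it consists of the divisors in $\Lambda$ of
a single element $\pm\alpha_{FF'}$. If $F$ and $F'$ are the poles of an
invariant sphere with non-primitive weight, then $\alpha_{FF'}$ is that
weight. Otherwise $\alpha_{FF'}$ is primitive.
\item A non-zero $\alpha\in\Lambda$ belongs to $A(F,F')$ if and only if it
divides $a_F(f)-a_{F'}(f)$ for every $f\in H_T^{2*}(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The set $A(F,F')$ is closed under taking divisors. Suppose it contains
two non-parallel elements. Then $F$ and $F'$ share two strata with different
directions, so $\Phi(F)=\Phi(F')$ and $F$ is not at an end of either
stratum. Hence $F$ has two pairs of parallel weights, contrary to (W1). So
all elements of $A(F,F')$ are multiples of one primitive $\lambda$.

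If $\alpha\in A(F,F')$ is not primitive, then by (W2) the component of
$M^{\ker\alpha}$ through $F$ is a sphere with poles $F,F'$ whose weight is a
multiple of $\alpha$. It remains to see that there is at most one such
sphere. Suppose there are two, with weights $m_1\lambda$ and $m_2\lambda$ at
$F$, where $m_1,m_2>1$. Inside the $\lambda$-stratum, the normal bundle of
the first sphere has weights $m_2\lambda$ and $-m_2\lambda$ at its poles, so
$m_1\mid2m_2$. Likewise $m_2\mid2m_1$. This is impossible, because $m_1$ and
$m_2$ are coprime by (W2).

(2) The condition is necessary because $H^*(B\ker\alpha)=R/(\alpha)$.
Suppose it holds for $\alpha=m\lambda$, with $\lambda$ primitive. Let $Y$ be
the component of $M^{\ker\lambda}$ through $F$. Then
$\lambda\nmid a_F(\tau_Y)$, so $a_{F'}(\tau_Y)\neq0$ and $F'\subset Y$. Thus
$\lambda\in A(F,F')$.

Now let $q>1$ be a prime power dividing $m$, and let $Y$ be the component
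through $F$ of the fixed set of the $q$-torsion subgroup of $T$. The weights
normal to $Y$ are those not divisible by $q$. By (W2) their product is not
divisible by $q$, so again $F'\subset Y$. By (W2), $Y$ is a sphere with poles
$F,F'$, and its weight is divisible by $q$. Hence $q\mid\alpha_{FF'}$ for
every such $q$, and so $\alpha\mid\alpha_{FF'}$.
\end{proof}

\begin{Definition}\label{def:dull}
The \textbf{dull graph} of $M$ consists of the genus $g$ together with
\begin{itemize}
\item a thin vertex for each isolated fixed point $p$, labeled $P_p$;
\item a fat vertex for each fixed surface $F$, labeled $Q_F$; and
\item an edge labeled $\pm\alpha_{FF'}$ between $F$ and $F'$ whenever
$A(F,F')\neq\emptyset$.
\end{itemize}
In both cases the vertex label is the equivariant self-intersection
$\int_Fe_F$. An \textbf{isomorphism} between dull graphs of the same genus is
a pair $(\psi,\epsilon)$. Here $\epsilon=\pm1$, and $\psi$ is a graph
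isomorphism that preserves the types of the vertices and the edge labels, and
multiplies every vertex label by $\epsilon$.
\end{Definition}

\begin{Remark}
Let $k=1$ and $\Lambda=\Z t$. After the edges labeled $\pm t$ are erased, the
remaining edges are the isotropy spheres. The label $Q_F$ is the
self-intersection number, and the sign of $P_p/t^2$ tells whether $p$ is
extremal. So isomorphisms with $\epsilon=1$ are the isomorphisms of dull
graphs in the sense of \cite{HK}. Those with $\epsilon=-1$ account for the
orientation-reversing algebra isomorphisms. For $k=1$, an isomorphism of the
second kind exists only if one of the first kind does \cite[\S7]{HK}.
\end{Remark}

\begin{Lemma}\label{lem:sees}
Let $(\psi,\epsilon)$ be an isomorphism from the dull graph of $M$ to that of
$M'$.
\begin{enumerate}
\item The weights at $F$ and at $\psi F$ agree up to signs.
\item For a subtorus $G$, two fixed components lie in one component of $M^G$
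if and only if their images lie in one component of $(M')^G$. In particular,
$\psi$ matches the $\lambda$-strata and preserves their dimensions.
\item For a surface $F$, define $s_F=\pm1$ by $P_{\psi F}=\epsilon s_FP_F$.
Then $s_F=s_{F'}$ whenever $F$ and $F'$ lie in one stratum.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Up to sign, the normal weights of a surface are the labels of the edges
at it. The non-primitive weights at a point $p$ are the non-primitive labels
of the edges at $p$. Dividing $P_p$ by these and factoring gives the other
weights.

(2) Consider the edges whose labels are trivial on $G$. Each has both ends in
one component of $M^G$. Conversely, let $Y$ be such a component, and let
$F\subset Y$ not be the minimum of $\varphi|_Y$. By (M3), $F$ has a negative
weight $\alpha$ tangent to $Y$. So $F$ is joined to a lower vertex by an edge
whose label is a multiple of $\alpha$. Hence these edges connect all the
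vertices in $Y$. The statement on dimensions follows from \S\ref{strata}.

(3) Apply \eqref{eq:adjacent} in $M$ and in $M'$.
\end{proof}

\section{Reading the equivariant cohomology from the dull graph}
\label{sec:image}

\begin{Theorem}\label{thm:image}
A tuple $(f_F)\in H_T^*(M^T)$ is the restriction of a class in $H_T^*(M)$ if
and only if it satisfies the following relations.
\begin{itemize}
\item[(R1)] $a_F\equiv a_{F'}\pmod{\alpha_{FF'}}$ for every edge.
\item[(R2)] $b_F\equiv b_{F'}\pmod\lambda$ for surfaces $F,F'$ in one
$\lambda$-stratum.
\item[(R3)] For every four-dimensional $\lambda$-stratum $N$, the sum
$\sum_{F\subset N}\int_Ff_F/e_F$ has no pole along $\lambda=0$.
\end{itemize}
\end{Theorem}

The Euler classes in (R3) are those of the normal bundles in $M$, rather
than in $N$. This is what lets us read (R3) from the graph.

\begin{proof}
Let $f\in H_T^*(M)$. Then (R1) holds by Lemma~\ref{lem:label}. For (R2),
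restrict $f$ to $H^*_{\ker\lambda}(N)=H^*(N)\otimes R/(\lambda)$, where $N$
is the stratum. Its component in $H^1(N)\otimes R/(\lambda)$ restricts to both
$b_F$ and $b_{F'}$ modulo $\lambda$, and $H^1(N)=H^1(M)$ by (M3).

For (R3), put $c=a_F(\tau_N)$ for some $F\subset N$, so that
$\lambda\nmid c$. By (R1), on each fixed component in $N$ the class
$c-\tau_N$ is a multiple of $\lambda$ plus an element of square zero. So its
fourth power is divisible by $\lambda^3$ there. The class
$f\cdot\big(c^4-(c-\tau_N)^4\big)$ therefore vanishes on the fixed components
outside $N$, and equals $c^4f$ modulo $\lambda^3$ on those inside $N$. The
poles in \eqref{eq:int} have order at most two, so the localization formula
for this class gives (R3).

Conversely, let $(f_F)$ satisfy the relations. By (M2) and induction on the
critical values of $\varphi$, it is enough to prove the following: if the
tuple vanishes on all components below $F$, then $e_F^-$ divides $f_F$.

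Let $F$ be a point and $\alpha$ a negative weight at $F$. The component of
$M^{\ker\alpha}$ through $F$ contains a lower fixed component, so
$\alpha\mid f_F$ by (R1). If two negative weights are multiples of one
primitive $\lambda$, then $F$ is the top of a four-dimensional
$\lambda$-stratum, and $\lambda^2\mid f_F$ by (R3). By (W1), (W2) and unique
factorization, the product of the negative weights divides $f_F$.

Let $F$ be a surface. The denominators in $f_F/e_F^-$ are products of
negative weights, and these are distinct primes of $R$. Let $\lambda$ be one
of them. It suffices to show that $f_F/e_F$ has no pole along $\lambda=0$.
Its components in $H^0(F)$, $H^1(F)$ and $H^2(F)$ are $a_F/P_F$, $b_F/P_F$
and $\int_Ff_F/e_F$. Since $F$ is the top of its $\lambda$-stratum, these
have no pole by (R1), (R2) and (R3) respectively. For the second we use that
the bottom of the stratum is a surface when $g>0$.
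\end{proof}

\section{Algebra isomorphisms and graph isomorphisms:\\
Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{Proposition}\label{prop:toalgebra}
Let $(\psi,\epsilon)$ be an isomorphism of dull graphs. The $R$-linear maps
$H_T^{2*}(F)\to H_T^{2*}(\psi F)$ given by $1\mapsto1$ and
$\theta_F\mapsto s_F\theta_{\psi F}$ induce an algebra isomorphism
$\phi\colon H_T^{2*}(M)\to H_T^{2*}(M')$. It satisfies
$\int_{M'}\phi(f)=\epsilon\int_Mf$, and it extends to an algebra isomorphism
$H_T^*(M)\to H_T^*(M')$.
\end{Proposition}

\begin{proof}
These maps preserve each $a_F$, so they preserve (R1). They multiply each
expression in \eqref{eq:int} by $\epsilon$, so by Lemma~\ref{lem:sees} they
preserve (R3). The same is true of their inverses. Theorem~\ref{thm:image}
now gives $\phi$, and the localization formula gives the identity for the
integrals.

If $g=0$ there are no odd classes. Suppose $g>0$. Every fixed surface other
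than the minimum of $\varphi$ shares a stratum with a lower one. So $s_F$ has
a constant value $s$, by Lemma~\ref{lem:sees}(3). For $u,v\in H^1(M)$, the
class $uv$ vanishes at the isolated points and restricts to
$\langle u,v\rangle_F\,\theta_F$ on a surface $F$. By (R3) and
\eqref{eq:adjacent}, the unimodular skew form $\langle\,,\rangle_F$ on
$H^1(M)$ does not depend on $F$. Choose an isomorphism $H^1(M)\to H^1(M')$
that multiplies this form by $s$. It extends our maps to ring isomorphisms
$H_T^*(F)\to H_T^*(\psi F)$, and these preserve (R2) as well.
\end{proof}

\begin{Proposition}\label{prop:tograph}
Suppose that $b_1(M)=b_1(M')$. Then every algebra isomorphism
$\phi\colon H_T^{2*}(M)\to H_T^{2*}(M')$ arises in this way from a unique
$(\psi,\epsilon)$.
\end{Proposition}

\begin{proof}
By (M1) and (M2), $H_T^{2*}(M)\otimes_RK$ is a product of local algebras: a
copy of $K$ for each isolated point, and $K[\theta_F]/(\theta_F^2)$ for each
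surface. So $\phi$ matches the factors by a bijection $\psi$ that preserves
the types of the vertices, and $a_{\psi F}(\phi f)=a_F(f)$. By
Lemma~\ref{lem:label}, $\psi$ preserves the edges and their labels.

For a surface $F$, the image of $H_T^{2*}(M)$ in its factor is
$R[\theta_F]/(\theta_F^2)$, by \S\ref{morse}. Hence $\phi$ sends $\theta_F$
to $s_F\theta_{\psi F}$, where $s_F$ is a unit of $R$, that is, a sign.

By (M1), $H_T^{2*}(M)$ has an $R$-basis with one element of degree $\dim M$
and all the others of lower degree. So the $R$-linear maps
$H_T^{2*}(M)\to R$ of degree $-\dim M$ form an infinite cyclic group,
generated by $\int_M$. Thus $\int_{M'}\circ\,\phi=\epsilon\int_M$ for a sign
$\epsilon$. Extend this identity over $K$ and restrict it to one factor at a
time. By \eqref{eq:int} we obtain
\[
P_{\psi p}=\epsilon P_p,\qquad P_{\psi F}=\epsilon s_FP_F,\qquad
Q_{\psi F}=\epsilon Q_F
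\]
for points $p$ and surfaces $F$. So $(\psi,\epsilon)$ is an isomorphism of
dull graphs that induces $\phi$. It is unique, since both $\psi$ and
$\epsilon$ have been read from $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:toalgebra} gives $(1)\Rightarrow(2)$. The implication
$(2)\Rightarrow(3)$ holds because $H^1_T=H^1$, and
Proposition~\ref{prop:tograph} gives $(3)\Rightarrow(1)$. Together, the two
propositions give the last assertion.
\end{proof}

\section{Rigidity of varieties that fiber over a curve:\\
Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

We cut the varieties into toric pieces, match the pieces by means of the dull
graph, and glue homeomorphisms between them. Throughout, the varieties carry
invariant K\"ahler forms coming from ample line bundles.

\begin{noTitle}\label{models}\textbf{Toric models.}
Let $\Delta\subset\mathfrak t^*$ be a lattice Delzant polytope, with toric
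variety $X$ and primitive inward facet normals $u_i\in\Lambda^\vee$. Call a
convex, piecewise affine function $h\colon\Delta\to\R$ \textbf{admissible} if
the normal fan of $\{(x,\zeta):x\in\Delta,\ \zeta\geq h(x)\}$ is rational
and smooth. Let $Y_h$ be the associated toric variety for $T\times S^1$. The
character of the second factor is a proper map $\pi\colon Y_h\to\C$, with
$\pi^{-1}(\C^*)=\C^*\times X$.

Given a closed oriented surface $\Sigma$ and admissible functions
$h_1,\dots,h_r$, choose disjoint coordinate discs $\{|z|\leq2\}$ in $\Sigma$.
Replace the part of $\Sigma\times X$ over the $a$-th disc by
$\{|\pi|\leq2\}\subset Y_{h_a}$, and call the result
$M(\Sigma;h_1,\dots,h_r)$. Its equivariant diffeomorphism type does not
depend on the discs.

We use the following structure theorem; see \cite[Chapter~IV]{KKMS} and
\cite{AHS}, and \cite[\S3]{IS} for the description by piecewise affine
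functions. \emph{A smooth projective $T_\C$-variety of complexity one, with
an invariant morphism with connected fibers onto a smooth curve $\Sigma$, is
equivariantly biholomorphic to some $M(\Sigma;h_1,\dots,h_r)$, formed using
holomorphic coordinate discs.} By Stein factorization, this applies to the
varieties in Theorem~\ref{thm:rigid}.

Every $T_\C$-variety of complexity one is equivariantly birational to
$\Sigma\times T_\C$ for some curve $\Sigma$. If the variety is smooth and
projective with $b_1\neq0$, then $\Sigma$ has positive genus, so the rational
map to $\Sigma$ is a morphism. This justifies the remark in the statement of
the theorem.
\end{noTitle}

\begin{noTitle}\label{cones}\textbf{Thin and fat cones.}
The fan of $Y_h$ has \textbf{horizontal} rays $(u_i,0)$. It also has one
\textbf{vertical} ray $(v,m)$, with $m\geq1$, for each maximal region on
which $h$ is affine; there $h$ has slope $-v/m$. We call $v/m$ the
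\textbf{node} and $m$ the \textbf{multiplicity} of the ray or region.

Over a vertex $\sigma$ of $\Delta$ there is one maximal cone. It has a single
vertical ray $(v_\sigma,1)$, and we call it \textbf{fat}. The vertices of
$\Delta$ correspond to the fixed surfaces, and its edges to the
four-dimensional strata. The other maximal cones are \textbf{thin}, and they
correspond to the isolated fixed points. If such a point $p$ lies over the
relative interior of a $d$-dimensional face of $\Delta$, its cone has $d+1$
vertical rays. The weights at $p$ are the projections to $\Lambda$ of the
basis dual to the rays. Call a weight \textbf{inner} or \textbf{outer}
according as its ray is vertical or horizontal. The relation (W1) is
\begin{equation}\label{eq:relation}
\textstyle\sum_jm_j\alpha_j=0,
\end{equation}
where the $\alpha_j$ are the inner weights. Their multiplicities $m_j$ have
no common factor. Call $p$ \textbf{symmetric} if it has exactly two inner
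weights, both of multiplicity one. Only then can two weights at $p$ agree up
to sign.
\end{noTitle}

\begin{noTitle}\label{clusters}\textbf{Links and clusters.}
A \textbf{link} is an invariant sphere that joins two isolated fixed points
and is a component of $M^{\ker\alpha}$, where $\alpha$ is its weight. In the
dull graph, the links are the edges that have a non-primitive label or come
from a two-dimensional stratum. So isomorphisms of dull graphs preserve them.
The toric curve of weight $\alpha$ at $p$ is a link exactly when no other
weight at $p$ is a multiple of $\alpha$. By \eqref{eq:relation}, this means
that its cone contains two vertical rays, or one of multiplicity greater than
one.

An affine function is \textbf{integral} if its slope is in $\Lambda^\vee$.
Let $C(h)\subset\Delta$ be the set of points near which $h$ is not integral
affine. It is the union of the walls between regions and the regions of
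multiplicity greater than one. The vertices of these polytopes correspond to
the isolated fixed points, and their edges to the links. We call a component
of some $C(h_a)$ a \textbf{cluster}. Thus two isolated fixed points belong to
one cluster if and only if a chain of links joins them.
\end{noTitle}

The next lemma lets us give each cluster its own fiber. It is a local form of
the deformations of Ilten and Vollmert \cite{IV}. In the symplectic setting,
Liu \cite{Liu} attaches a toric manifold to such a piece of the
exceptional set.

\begin{Lemma}\label{lem:split}
Let $h_1$ and $h_2$ be admissible, with $C(h_1)\cap C(h_2)=\emptyset$. Then
$M(\Sigma;h_1+h_2,\dots)$ is equivariantly diffeomorphic to
$M(\Sigma;h_1,h_2,\dots)$, by a map that matches the fixed components in the
evident way.
\end{Lemma}

\begin{proof}
Let $Z$ be the toric variety of
$\{(x,\zeta_1,\zeta_2):\zeta_1\geq h_1(x),\ \zeta_2\geq h_2(x)\}$, with its
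proper map $(\pi_1,\pi_2)\colon Z\to\C^2$. Near each point of $\Delta$, one
of $h_1,h_2$ is integral affine. So $Z$ is smooth, and in each toric chart
one of $\pi_1,\pi_2$ is a coordinate while the other is a monomial in the
remaining coordinates. Hence $\pi_1-\pi_2$ is a submersion. These charts also
show that its zero fiber is $Y_{h_1+h_2}$. Its fiber over $c\neq0$, mapped to
$\C$ by $\pi_1$, has the model $Y_{h_1}$ at $0$ and the model $Y_{h_2}$ at
$c$. For $0\leq c\leq1$, the parts of these fibers where $|\pi_1|\leq2$ form
a proper family, which is a product near $|\pi_1|=2$. Now apply the
equivariant form of Ehresmann's theorem.
\end{proof}

Let $C$ be a component of $C(h)$. On a neighborhood of $C$, with $C$ removed,
$h$ is locally integral affine. Since $\Delta$ is simply connected, there is
a function $h_C$ that is locally integral affine off $C$ and differs from $h$
near $C$ by an integral affine function. Convexity and smoothness are local
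conditions, so $h_C$ is admissible. Moreover, $h-\sum_Ch_C$ is integral
affine.

Fix a vertex $\sigma_0$ of $\Delta$, and normalize each $h_C$ to vanish near
$\sigma_0$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:normal}
M\cong M\big(\Sigma;h_0,(h_C)_C\big),\qquad h_0=-\langle v_0,\cdot\rangle,
\end{equation}
for some $v_0\in\Lambda^\vee$, where $C$ runs over all the clusters. The
normal line bundle of weight $\alpha$ of the surface over $\sigma_0$ has
degree $-\langle v_0,\alpha\rangle$.

The dull graph sees the weights only up to sign. The following lemma controls
the signs.

\begin{Lemma}\label{lem:polytope}
Consider an isomorphism between the edge graphs of two simple polytopes that
takes each edge to a parallel edge. Give an edge the sign $+$ or $-$
according as its direction is preserved or reversed. Then faces correspond to
parallel faces, and all the edges that leave a given facet have the same
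sign, which we call the sign of the facet. Any two facets of opposite signs
intersect.
\end{Lemma}

\begin{proof}
The edges at a vertex are linearly independent. So the graph of a face is a
component of the subgraph of edges parallel to that face. Hence faces
correspond. Corresponding facets have equal or opposite inward normals, and
this determines the sign of the edges that leave them.

It follows that if both signs occur in a two-dimensional face, they
alternate. Each exterior angle $\vartheta$ of that face then becomes
$\pi-\vartheta$. Both sets of angles add up to $2\pi$, so the face is a
quadrilateral. In an edge path, we may therefore replace a positive step
followed by a negative one by a negative step followed by a positive one.

Join a vertex of a positive facet to a vertex of a negative facet by a path
in which all the negative steps come first. Negative steps do not enter or
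leave positive facets, and positive steps do not enter or leave negative
ones. So the vertex reached after the negative steps lies on both facets.
\end{proof}

\begin{Notation}\label{not:signs}
Let $\phi$ be an algebra isomorphism as in Theorem~\ref{thm:rigid}, and let
$(\psi,\epsilon)$ be the corresponding isomorphism of dull graphs. Primes
denote the corresponding objects for $M'$. The fat vertices span the edge
graph of $\Delta$, so Lemma~\ref{lem:polytope} identifies the faces of
$\Delta$ and $\Delta'$, with $u_i'=\epsilon_iu_i$ for signs $\epsilon_i$. By
Lemma~\ref{lem:sees}(2), a point $p$ lies over the $i$-th facet if and only
if $\psi p$ does. By \S\ref{clusters}, $\psi$ matches each cluster $C$ with a
cluster $C'$.

By Lemma~\ref{lem:sees}(3), $s_F$ has a constant value $s$. For the surface
$F$ over $\sigma_0$ we have $Q_{\psi F}/P_{\psi F}=sQ_F/P_F$, which says that
\begin{equation}\label{eq:twist}
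v_0'=sv_0 .
\end{equation}
\end{Notation}

\begin{Proposition}\label{prop:match}
Fix a cluster $C$, and consider the fans of $h_C$ and $h_{C'}$.
\begin{enumerate}
\item There are $\delta=\pm1$ and $w\in\Lambda^\vee$ such that the map
$A(n)=\delta n+w$ carries the nodes of $p$ onto the nodes of $\psi p$, for
every isolated fixed point $p$ of $C$.
\item Some edge of $\Delta$ meets $C$, and every such edge has sign $s$.
\item Suppose $s=1$. Then $v'_\sigma=v_\sigma$ for every vertex $\sigma$ of
$\Delta$. If $\delta=1$, then $w=0$. If $\delta=-1$, then $v_\sigma$ takes
exactly two values, namely $0$ and $w$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The weights at $p$ and at $\psi p$ agree up to sign, and the coefficients
in \eqref{eq:relation} are positive. So all the inner weights are multiplied
by one sign $\delta_p$. This sign is unique unless $p$ is symmetric, in which
case we are free to choose it. The outer weight dual to $u_i$ is multiplied
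by $\epsilon_i$. Hence the automorphism of $\Lambda^\vee\oplus\Z$ that sends
the rays of $p$ to those of $\psi p$, multiplied by these signs, is the
identity on $\Lambda^\vee$. It therefore has the form
\begin{equation}\label{eq:L}
L(n,m)=(n+\delta_p\,m\,w_p,\ \delta_p\,m),\qquad w_p\in\Lambda^\vee,
\end{equation}
and it acts on nodes by $A_p(n)=\delta_pn+w_p$.

Consider a link from $p$ to $q$, and let $V$ be the non-empty set of nodes of
its cone. Both $A_pV$ and $A_qV$ equal the set of nodes of the corresponding
link in $M'$. So if $\delta_p=\delta_q$, then $A_p=A_q$. It remains to choose
the signs $\delta_p$ to be equal throughout $C$.

Suppose that $\delta_p\neq\delta_q$ for a link. The weights of a link at its
two ends are opposite, in $M$ and in $M'$, so they cannot both be inner. Say
the weight at $p$ is outer. Then $V$ consists of all the nodes of $p$. This
set is affinely independent and is preserved by the integral point
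reflection $A_q^{-1}A_p$. So it consists of two nodes of equal multiplicity,
and $p$ is symmetric. Thus linked non-symmetric points have the same sign.

A symmetric point lies on exactly one wall $W$ between two regions, and all
its links lie in $W$. So it suffices to show that the non-symmetric vertices
of such a wall have the same sign. The toric subvariety of $W$ is a component
of the fixed set of a circle in $T$. By Lemma~\ref{lem:sees}, $\psi$ matches
it with a toric submanifold of $M'$, and Lemma~\ref{lem:polytope} applies to
the two moment polytopes. A non-symmetric vertex $p$ of $W$ lies on a facet
of $W$ that is cut out by a third region. The edge leaving that facet at $p$
has an inner weight, so the facet has sign $\delta_p$; the same holds at each
of its vertices. Two such facets of opposite signs would share a vertex,
which is impossible. We give the symmetric points of $C$ the common sign
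$\delta$ of the others, taking $\delta=1$ if there are no others.

(2) If no edge met $C$, then $h_C$ would vanish near every vertex of
$\Delta$. By convexity it would vanish identically, which is false. Now let
$E$ be an edge that meets $C$. It carries an isolated fixed point $p$ of $C$
with two inner weights. Let $\epsilon_E$ be the sign of $E$, and let $\Pi$ be
the product of the signs of the facets that contain $E$. Comparing weights at
$p$ gives $\epsilon=\delta^2\Pi$. Comparing them at an end of $E$ gives
$\epsilon s=\epsilon_E\Pi$. Hence $\epsilon_E=s$.

(3) Put $\bar v_\sigma=A^{-1}v'_\sigma$. Let $E$ be an edge from $\sigma_1$
to $\sigma_2$, with direction $\lambda$. If $E$ misses $C$, then the pair
$(v_\sigma,\bar v_\sigma)$ is the same at both ends. Suppose that $E$ meets
$C$, and consider the nodes of the isolated fixed points of $C$ over $E$. By
convexity, $\lambda$ has its strict maximum among them at $v_{\sigma_1}$ and
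its strict minimum at $v_{\sigma_2}$. By (2), the same holds in $M'$ with the
same $\lambda$. So if $\delta=1$, then $\bar v_\sigma=v_\sigma$ at both ends.
If $\delta=-1$, then
$(v_{\sigma_2},\bar v_{\sigma_2})=(\bar v_{\sigma_1},v_{\sigma_1})$.

The edge graph of $\Delta$ is connected, and $v_{\sigma_0}=v'_{\sigma_0}=0$.
If $\delta=1$, it follows that $v'_\sigma=v_\sigma+w$ everywhere and that
$w=0$. If $\delta=-1$, then $(v_\sigma,\bar v_\sigma)$ is everywhere $(0,w)$
or $(w,0)$, so $v'_\sigma=w-\bar v_\sigma=v_\sigma$. Finally, $v_\sigma$ is
not constant, because some edge meets $C$.
\end{proof}

\begin{noTitle}\label{polydiscs}\textbf{Polydiscs.}
For a cone $\tau$ of a smooth fan, let $D_\tau$ be the subset of its affine
chart on which every character in the dual cone has modulus at most one. Then
$D_\tau\cap D_{\tau'}=D_{\tau\cap\tau'}$. In $X$ these sets cover $X$, and in
$Y_h$ their union is $\{|\pi|\leq1\}$. A point of $D_\tau$ is given by radii
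$r_\rho\in[0,1]$, one for each ray $\rho$ of $\tau$, and an element $t$ of
the compact torus. The element $t$ is taken modulo the circles of the rays
with $r_\rho=0$.

Suppose that two subfans are combinatorially isomorphic, and that a lattice
automorphism $L$ carries each ray to the corresponding ray up to sign. Then
$(r,t)\mapsto(r,Lt)$ is a homeomorphism between the unions of their
polydiscs. Taking $L=\id$ gives a $T$-equivariant homeomorphism
$\kappa\colon X\to X'$.
\end{noTitle}

The case $\delta=-1$ of the next proposition is a higher-dimensional,
topological counterpart of the chain flip of \cite{HK,HKT}.

\begin{Proposition}\label{prop:homeo}
Suppose that $s=1$. There is a $T$-equivariant homeomorphism between the
subsets $\{|\pi|\leq2\}$ of $Y_{h_C}$ and $Y_{h_{C'}}$ that induces $\psi$ on
the fixed components and equals $\id\times\kappa$ where $|\pi|=2$.
\end{Proposition}

\begin{proof}
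Suppose $\delta=1$. By Proposition~\ref{prop:match}, the two fans are
combinatorially isomorphic and their rays agree up to sign. Use
\S\ref{polydiscs} with $L=\id$ where $|\pi|\leq1$, and $\id\times\kappa$
elsewhere.

Suppose $\delta=-1$. Put $v_1=0$ and $v_2=w$. For $a=1,2$, let $B_a$ be the
set of vertices $\sigma$ with $v_\sigma=v_a$, and let $X_a\subset X$ be the
union of their polydiscs. Put $H=X_1\cap X_2$. Let $U\subset Y_{h_C}$ be the
union of the polydiscs of the thin cones. Let $O$ be the union of the
polydiscs of the fat cones with $\{1\leq|\pi|\leq2\}$. Then $O$ is obtained
from
\[
D^2\times X_1,\qquad D^2\times X_2,\qquad \{1\leq|z|\leq2\}\times X
\]
by identifying $(z,y)_a\in D^2\times X_a$ with $(z,z^{v_a}y)$ when $|z|=1$.

\emph{The intersection $U\cap O$.} If all the vertices of a face of $\Delta$
lie in one set $B_a$, then that face lies in the convex set where the affine
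piece with node $v_a$ strictly exceeds the others. So it misses $C$. Any
other face contains an edge from $B_1$ to $B_2$. The first isolated fixed
point on that edge has $v_1$ as a node, and the last has $v_2$. So the cones
that are faces of both a thin and a fat cone are the cones of the faces that
meet both $B_1$ and $B_2$, with or without one of the rays $(v_a,1)$. That is,
\[
U\cap O=(D^2\times H)\cup(D^2\times H)=\mathcal P\times_TH,
\]
where $\mathcal P\to S^2$ is the principal $T$-bundle obtained by gluing two
copies of $D^2\times T$ in the same way.

\emph{Maps on the two pieces.} By Proposition~\ref{prop:match}(3), the map
$\id\times\kappa$ on each of the three parts of $O$ gives a homeomorphism
$\kappa_O\colon O\to O'$. By Proposition~\ref{prop:match}(1) and
\S\ref{polydiscs}, the automorphism \eqref{eq:L} gives a homeomorphism
$\kappa_U\colon U\to U'$. Both are $T$-equivariant. Since
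$L(v_a,1)=-(v_{3-a},1)$, on $U\cap O$ we have
$\kappa_U(z,y)_a=(\bar z,\kappa y)_{3-a}$. So there
$\kappa_U=\kappa_O\circ\Theta$, where $\Theta$ is induced by the automorphism
$(z,t)_a\mapsto(\bar z,t)_{3-a}$ of $\mathcal P$.

This automorphism covers a half turn of $S^2$. A path of rotations lifts to
$\mathcal P$, and every map $S^2\to T$ is null-homotopic. Hence $\Theta$ is
isotopic to the identity through bundle automorphisms of $\mathcal P$.

\emph{A collar.} Let $\chi^\sigma$ be the section of the ample bundle on $X$
that corresponds to a vertex $\sigma$. The polydisc of $\sigma$ is the set on
which $|\chi^\sigma|$ is largest. Define a continuous function
\[
\eta=\max_{\sigma\in B_1}|\chi^\sigma|\Big/\max_{\sigma\in B_2}|\chi^\sigma|
\ \colon X\to[0,\infty].
\]
Then $X_1=\{\eta\geq1\}$ and $X_2=\{\eta\leq1\}$. Comparing the affine pieces
of $h_C$ with nodes $v_1$ and $v_2$ shows that $\langle w,\cdot\rangle$ is
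strictly larger on $B_1$ than on $B_2$. So, wherever $0<\eta<\infty$, it
increases strictly from $0$ to $\infty$ along the real one-parameter subgroup
of $T_\C$ generated by $w$. This flow identifies a neighborhood of $H$
equivariantly with $H\times[-1,1]$, the two halves lying in $X_1$ and $X_2$.

The corresponding part of $O$ is a bundle with fiber $H$ and structure group
$T$. Its base is the solid cylinder $\{|z|\leq2\}\times[-1,1]$, slit open
along $D^2\times\{0\}$, which is homeomorphic to $S^2\times[0,1]$. So this
part is a collar $(\mathcal P\times_TH)\times[0,1]$ of $U\cap O$ in $O$. It
contains no fixed points.

Using the isotopy on this collar, extend $\Theta$ to an equivariant
homeomorphism of $O$ that is the identity at the far end of the collar and
outside the collar. Then $\kappa_U$ and $\kappa_O\circ\Theta$ together give
the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
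Replacing $M'$ by its complex conjugate keeps the $T$-manifold and changes
the sign of $s$. So we may assume $s=1$. Write $M$ and $M'$ in the form
\eqref{eq:normal}. Since $s=1$, the map $\phi$ preserves the intersection
form on $H^1(M)=H^1(\Sigma)$. So it is induced there by an
orientation-preserving diffeomorphism between $\Sigma$ and $\Sigma'$. After
an isotopy, this diffeomorphism matches corresponding coordinate discs.

Away from the discs, take its product with $\kappa$. Over the disc of a
cluster, use Proposition~\ref{prop:homeo}. Over the disc of $h_0$, use
\eqref{eq:twist} and \S\ref{polydiscs} with $L=\id$. The resulting
equivariant homeomorphism induces $\psi$ and preserves the orientations of
the fixed surfaces. So it induces $\phi$ in even degrees, by
Proposition~\ref{prop:tograph}. It also induces $\phi$ on $H^1$. These
classes generate the algebra over $K$, so it induces $\phi$ in all degrees.

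Now suppose that $\phi$ preserves $c_1^T$, and do not conjugate $M'$. The sum
of the weights at each fixed component is preserved. At the fixed surfaces
this gives $\epsilon_i=1$ for all $i$, so $X=X'$ and $\kappa=\id$. If there
are no clusters, then $M$ and $M'$ are $X$-bundles associated to principal
$T$-bundles. By \eqref{eq:twist}, they are isomorphic over any diffeomorphism
of the bases of degree $s$, and we choose one that induces $\phi$ on $H^1$.

If there is a cluster, then $s=1$ by Proposition~\ref{prop:match}(2). We
claim that $\delta_p=1$ for every non-symmetric point $p$. If $p$ has two
inner weights, their sum is non-zero and is preserved, so $\delta_p=1$.
Otherwise $p$ lies over the relative interior of a face $E$ of dimension at
least two. Among the points of its cluster over the relative interior of $E$,
take one, $q$, that maximizes a generic linear function. By
\eqref{eq:relation}, that function is positive on some inner weight at $q$.
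This weight belongs to a link, which must end over the boundary of $E$. Its
weight there is outer, so $\delta_p=\delta_q=\epsilon_i=1$ for some $i$.

Hence $\delta=1$ for every cluster. The fans of $h_C$ and $h_{C'}$ then
coincide, and the map constructed above is a diffeomorphism.
\end{proof}

\section{Infinitely many homotopy types with one dull graph:\\
Proof of Theorem~\ref{thm:nonrigid}}\label{sec:nonrigid}

\begin{noTitle}\label{KT}\textbf{The examples of Karshon and Tolman.}
We recall three facts from \cite[\S1]{KT}. A complexity-one space is
\textbf{tall} if all its non-empty reduced spaces are surfaces. Its
\textbf{skeleton} $S\subset M/T$ is the set of orbits whose stabilizer is
strictly larger than that of all nearby orbits in the same moment fiber. The
skeleton is labeled by the moment map and the isotropy representations.

First, for a tall space there is a closed oriented surface $\Sigma$ and a map
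$\gamma\colon M/T\to\Sigma$ such that
$(\Phi,\gamma)\colon M/T\to\Phi(M)\times\Sigma$ is a homeomorphism.

Second, suppose that $\Phi$ is injective on $S$. Then, for any map from $S$
to any closed oriented surface, there is a tall space with the same moment
image, Duistermaat--Heckman measure and labeled skeleton, for which
$\gamma|_S$ is homotopic to that map \cite[Theorem~1]{KT}.

Third, consider the toric manifold with polytope
\[
\{(x,y,z):|x|\leq3,\ |y|\leq2,\ \max(1,|x|,|y|)\leq z\leq4\}.
\]
With the moment map $(x,y)$, it is a tall $T^2$-space over the rectangle
$[-3,3]\times[-2,2]$. The moment map identifies its skeleton with the
boundary of the square $[-1,1]^2$, together with four legs from $(\mu,\nu)$
to $(2\mu,2\nu)$, where $\mu,\nu=\pm1$.

Fix a surface $\Sigma$ of genus $g\geq1$. For $n\geq1$, let $M_n$ be a space
obtained from this one by the second fact, for which $\gamma$ sends the
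square to $n$ times a primitive class in $H_1(\Sigma)$.
\end{noTitle}

Let $\alpha,\beta$ be the standard basis of $\Lambda$. For the fixed point
$p$ over the corner $(\mu,\nu)$, put $\alpha_p=\mu\alpha$ and
$\beta_p=\nu\beta$. Let $q(p)$ be the other end of its leg. The weights are
\begin{equation}\label{eq:weights}
-\alpha_p,\ -\beta_p,\ \alpha_p+\beta_p\ \text{ at }p,\qquad
\alpha,\ -\alpha,\ -\alpha_p-\beta_p\ \text{ at }q(p).
\end{equation}
The other fixed components are four surfaces of genus $g$ over the vertices
of the rectangle. The strata are the spheres of the skeleton and the
preimages of the four sides of the rectangle.

Near a vertex of the rectangle the Duistermaat--Heckman function is affine.
Its value gives the area of the fixed surface, and its slope gives the
degrees of the normal line bundles. So none of these data depend on $n$, and
the spaces $M_n$ all have the same dull graph. The isomorphisms of
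Proposition~\ref{prop:toalgebra}, for $\psi=\id$ and $\epsilon=1$, preserve
the equivariant Chern classes and the equivariant symplectic class, as one
sees by restricting to the fixed components.

We will distinguish the $M_n$ by the cohomology rings of their finite covers.
For a space $Z$, put
\begin{align*}
W(Z)&=\{u\in H^2(Z;\Q):u\cup H^1(Z;\Q)\cup H^1(Z;\Q)=0\},\\
\rho(Z)&=\dim\{u\in W(Z):u\cup W(Z)\cup W(Z)=0\}.
\end{align*}

\begin{Proposition}\label{prop:cover}
Let $\widehat M$ be the cover of $M_n$ associated to the kernel of
$\pi_1(M_n)\to H_1(M_n;\Z/m)$. Then $\rho(\widehat M)=1+m^{2g-1}\gcd(m,n)$.
\end{Proposition}

\begin{proof}
The map $M_n\to\Sigma$ restricts to a homeomorphism on each fixed surface. By
\S\ref{morse} it is an isomorphism on $H_1$. So $\widehat M$ is pulled back
from the $(\Z/m)^{2g}$-cover of $\Sigma$, and it is again a complexity-one
space. It has four fixed surfaces and four strata of dimension four. The
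preimage of the square consists of $m^{2g-1}\gcd(m,n)$ closed polygons, each
with a multiple of four sides. Every corner $p$ of these polygons has a leg
ending at a point $q(p)$, and the weights are as in \eqref{eq:weights}. We
now apply Theorem~\ref{thm:image} to $\widehat M$, with rational
coefficients.

The products of classes of degree one span the line of the class $\vartheta$
that restricts to $\theta_F$ on each surface and to zero at each isolated
point. Let $f\in H^2_T(\widehat M)$. The integral of $f\vartheta$ over the
$\lambda$-stratum joining surfaces $F$ and $F'$ is
$\pm(a_F-a_{F'})/\lambda$. So if $f\vartheta$ vanishes in ordinary
cohomology, then $a_F$ is the same for all four surfaces. Conversely, in that
case $f\vartheta=a_F\vartheta$, which vanishes in ordinary cohomology. Hence
we may identify $W(\widehat M)$ with the space of classes
$f\in H^2_T(\widehat M)$ with $f_F=c_F\theta_F$ on every surface.

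For such a class, write $f_p=X_p\alpha_p+Y_p\beta_p$ at each corner $p$.
Relation (R1) says precisely that
\begin{itemize}
\item $X$ agrees at the two ends of each vertical side;
\item $Y$ agrees at the two ends of each horizontal side; and
\item $f_{q(p)}=(X_p-Y_p)\alpha_p$.
\end{itemize}
Relation (R3) for the left and right strata says that $c_F$ takes a single
value $c_-$ on the left and a single value $c_+$ on the right. For the top
stratum it says that $c_--c_+=\sum\mu_p(X_p-Y_p)$, where the sum is over the
upper corners and $\alpha_p=\mu_p\alpha$. For the bottom stratum it says the
same, with the sum over the lower corners. The terms in $Y$ cancel along the
horizontal sides, and the terms in $X$ match along the vertical sides, so
these two conditions coincide. Thus the values $X$ on the vertical sides and
$Y$ on the horizontal sides are free coordinates on
$W(\widehat M)/\Q\vartheta$.

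The surfaces contribute nothing to $\int f^3$. The points $p$ and $q(p)$
together contribute
\[
\frac{(X_p\alpha_p+Y_p\beta_p)^3}{\alpha_p\beta_p(\alpha_p+\beta_p)}
+\frac{(X_p-Y_p)^3\alpha_p}{\alpha_p+\beta_p}
=X_p^3\frac{\alpha_p}{\beta_p}+Y_p^3\frac{\beta_p}{\alpha_p}+3X_pY_p^2-Y_p^3 .
\]
The first term on the right cancels between the ends of each vertical side,
and the second between the ends of each horizontal side. So
\[
\int_{\widehat M}f^3=\sum_p\big(3X_pY_p^2-Y_p^3\big).
\]

A class with coordinates $(\dot X,\dot Y)$ annihilates
$W(\widehat M)\cup W(\widehat M)$ exactly when the derivative of this cubic
form in its direction vanishes identically. That derivative is
\[
\sum_p\big(3\dot X_pY_p^2+6\dot Y_pX_pY_p-3\dot Y_pY_p^2\big).
\]
The mixed terms force $\dot Y=0$. The remaining condition is that $\dot X$
takes opposite values on the two vertical sides adjacent to each horizontal
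side. Each polygon has an even number of vertical sides, so there is a
one-dimensional space of solutions for each polygon. Adding $\vartheta$ gives
the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonrigid}]
Let $k=2$. We have already found the algebra isomorphisms. A homotopy
equivalence between $M_n$ and $M_{n'}$ lifts to the covers of
Proposition~\ref{prop:cover}, so $\gcd(m,n)=\gcd(m,n')$ for all $m$. Taking
$m=nn'$ gives $n=n'$.

For $k>2$, use the products $M_n\times(\CP^1)^{k-2}$. The K\"unneth theorem
gives the algebra isomorphisms. The corresponding covers are
$\widehat M\times(\CP^1)^{k-2}$. The product of $\vartheta$ with a non-zero
class from the second factor is non-zero, so the space $W$ of such a cover is
pulled back from $\widehat M$. Hence $\rho$ is unchanged, and the same
argument applies.
\end{proof}

\begin{Remark}
By Theorem~\ref{thm:rigid}, for fixed $k$ and $g$ at most one of these spaces
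is equivariantly homeomorphic to a smooth projective $T_\C$-variety.
\end{Remark}

\end{document}
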